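# On the existence of randomness extractors for secret sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dealer shares a long secret using a seed whose law is only known to lie in some class. If the scheme is private under each law in the class, must a fixed function of the seed be a nearly fair coin under all of them? How fair can it be made? Bosley and Dodis raised the first question for two parties, and Aggarwal recently showed that a bias of $1/3$ may then be unavoidable. We identify the optimal bias for every access structure with the value of a problem about barycenters in the plane. For $t$-out-of-$N$ sharing, we evaluate it for all $t$ and $N$ up to constants in the exponent. When $t=2$ it equals one, so sharing is possible even though every Boolean function of the seed can be made almost constant. When $t=N$ it has order $N^{-1/2}$. When $t$ and $N-t$ are both proportional to $N$, linearly many bits can be extracted with exponentially small error. Thus majority sharing, unlike two-party sharing, does require extractable randomness. The proofs treat an extractor as an exact p-value for a composite null and study the associated exact e-values.

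*Keywords:* secret sharing, deterministic extraction, e-values, barycenters, hypercontractivity.

## 1. Introduction

A dealer splits a $b$-bit secret into $N$ shares with the help of an $n$-bit random seed. The law of the seed is only known to belong to a class $\mathcal P$. One way to cope is to apply an *extractor*, a fixed function of the seed that is nearly uniform under every $P\in\mathcal P$, and then run a standard scheme.

Bosley and Dodis (2007) proved that any class usable for encrypting long messages admits an extractor. They asked whether the same holds for two-party secret sharing. Aggarwal (2026) showed that it does not, by giving a usable class on which every extracted bit has bias at least $1/3$.

It remains to find how much randomness secret sharing does force. A bit of bias $1/3$ is still quite random, which prompts our first question.

> **(Q-none).** Can long secrets be shared with a class of sources that yields no weakly random bit at all?

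With more parties, privacy is a stronger requirement, and the opposite behavior becomes conceivable.

> **(Q-full).** For which thresholds does privacy force an extractor with vanishing, or exponentially small, error?

Both are instances of a general problem.

> **(Q-bias).** For a given access structure, what is the smallest bias that can be guaranteed for all schemes with long secrets?

**Terminology.**

1. An *access structure* is an upward closed family $\Gamma$ of subsets of $[N]$ with $[N]\in\Gamma$ and $\emptyset\notin\Gamma$. Its members are *authorized*, and $\mathcal N$ denotes the family of unauthorized sets. In the *$t$-out-of-$N$* structure, $2\le t\le N$, a set is authorized if it has at least $t$ elements.

2. A *scheme* for $\Gamma$ is a map $\mathrm{Sh}:\{0,1\}^b\times\{0,1\}^n\to V=V_1\times\dots\times V_N$, with $V$ finite and $n\ge2$, such that $m$ can be recovered from $\mathrm{Sh}_A(m,x)$ for each $A\in\Gamma$. It is *private* under a law $P$ of the seed $x$ if the law of $\mathrm{Sh}_U(m,x)$ is the same for all $m$ whenever $U\in\mathcal N$. These laws form a convex polytope $\mathcal P(\mathrm{Sh})$, which we assume is nonempty.

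3. The *bias* of a scheme and of an access structure are
$$\beta(\mathrm{Sh})=\min_{\chi:\{0,1\}^n\to\{\pm1\}}\ \max_{P\in\mathcal P(\mathrm{Sh})}|\mathbb E^P\chi|,\qquad \beta(\Gamma)=\lim_{L\to\infty}\ \sup_{\mathrm{Sh}:\ b\ge L\log n}\beta(\mathrm{Sh}).$$
We write $\beta(t,N)$ in the threshold case. The total variation distance of a bit from uniform is half its bias.

*Remark 1.1.* Every class usable with $\mathrm{Sh}$ is contained in $\mathcal P(\mathrm{Sh})$, so the whole polytope is the worst case. The restriction to long secrets follows Bosley and Dodis (2007), who showed that even encryption needs no extractor when $b$ is somewhat below $\log n$.

**Summary of contributions.** Theorem 3.1 answers **(Q-bias)** with a variational formula for $\beta(\Gamma)$ that involves no scheme, secret or seed. For thresholds, put $\kappa=\binom{\min(N,2t)}{t-1}$. Theorems 5.1 and 6.1 give
$$\beta(2,N)=1,\qquad \frac1{7\sqrt N}\le\beta(N,N)\le\frac3{\sqrt N},\qquad \frac{\kappa^{-6}}{640}\le\beta(t,N)\le2\kappa^{-c},$$
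where $c>0$ is an absolute constant.

The first identity answers **(Q-none)** positively, with explicit schemes. The last pair of bounds answers **(Q-full)**. The bias vanishes exactly when $t\to\infty$, and it is exponentially small in $N$ exactly when $t$ and $N-t$ both have order $N$. In that case Theorem 6.2 extracts $\Omega(N)$ bits.

**Related results.** The closest work is Aggarwal (2026), whose two-party theorem reads $\beta(2,2)\ge1/3$ in our notation. His sources are flat, and his seeds and shares are much shorter than ours. He also extends the construction to $2$-out-of-$N$ and $N$-out-of-$N$ sharing. Non-extractability in those families is therefore his result, and we claim no priority for our lower bound at $t=N$ taken alone. Our contributions are the optimal value $1$, the extraction theorems, the two-sided bounds for all thresholds, and the general formula.

Aggarwal, Chung, Obremski and Ribeiro (2022) studied the problem for general thresholds through reductions. They proved that extraction is necessary if the scheme is also leakage-resilient or non-malleable. We know of no earlier extraction theorem for plain threshold sharing.

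Our approach comes from Zhang, Ramdas and Wang (2024). For a polytope of null distributions, they show that exact p-values and exact e-values are both governed by the span of the polytope, and they construct them by splitting measures around barycenters. An extractor is a nearly exact binary p-value for $\mathcal P(\mathrm{Sh})$. Their existence theorem for p-values assumes non-atomicity, which a finite seed space lacks. We find a substitute in the secret: averaging over its $2^b$ values produces a convex set of barycenters, and this set determines the bias.

Several other ideas are borrowed.

- Hashing, averaging over the secret, and taking a union bound over seeds is the method of Bosley and Dodis (2007).
- Lemma 2.1 is a sandwiching duality of the kind used by Bazzi (2009).
- Our scheme shares separately within each minimal authorized set, as in Benaloh and Leichter (1988). It decodes by the generalized inner product of Babai, Nisan and Szegedy (1992).
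- The second bound in Theorem 5.2 follows the pattern of the junta theorems of Friedgut, Kalai and Naor (2002) and Kindler and Safra (2002).

**Background on weak sources.** Entropy alone does not suffice for privacy (Dodis, Ong, Prabhakaran and Sahai, 2004). For one-bit messages, Dodis and Spencer (2002) separated encryption from extraction, and Dodis, Pietrzak and Przydatek (2006) separated secret sharing from encryption.

**Notation.** We write $\log$ for the binary logarithm. Vectors are compared coordinatewise and measured in the maximum norm, and $\mathbf 1=(1,1)$. Finite sets carry the uniform measure unless another is named. Sums and differences of sets are taken elementwise.

**Outline of the paper.** Section 2 sets up the duality. Section 3 states the formula, and Section 4 describes the schemes that attain it. Sections 5 and 6 derive lower and upper bounds, and Section 7 concludes. The longer proofs are in the appendices.

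## 2. Preliminaries on product spaces and exact e-variables

On a finite product $\Omega=\Omega_1\times\dots\times\Omega_N$, let $\mathbb E_i$ average out coordinate $i$. Every function has the orthogonal Hoeffding decomposition
$$f=\sum_{U\subseteq[N]}f_U,\qquad f_U=\prod_{i\in U}(1-\mathbb E_i)\prod_{i\notin U}\mathbb E_i\,f,\qquad \|f_U\|_\infty\le2^N\|f\|_\infty .$$
A *view function* is a function of $\omega_U$ for some $U\in\mathcal N$. Let $\mathcal U(\Omega)$ be the span of the view functions. Equivalently, $f\in\mathcal U(\Omega)$ if $f_U=0$ for all $U\in\Gamma$.

We use two standard results.

- *McDiarmid's inequality* (McDiarmid, 1989). If $f$ is a function of independent variables and changing the $j$th changes $f$ by at most $c_j$, then $\mathbb P(|f-\mathbb Ef|>a)\le2\exp(-2a^2/\sum_j c_j^2)$.
- *The Shapley–Folkman lemma* (Starr, 1969). For finitely many sets $Z_j\subseteq\mathbb R^2$, each point of $\sum_j\operatorname{Conv}Z_j$ equals $\sum_jy_j$, where $y_j\in\operatorname{Conv}Z_j$ for all $j$ and $y_j\in Z_j$ for all but at most two $j$.

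Given a scheme, let $\mathcal W$ be the space of functions
$$H(x)=\sum_m h_m(\mathrm{Sh}(m,x)),\qquad h_m\in\mathcal U(V),\quad\sum_mh_m=0. \tag{1}$$
For $\delta\ge0$, define the upward closed set
$$\mathcal R_\delta=\{y\in\mathbb R^2:\ y\ge(1,-1)-\delta\mathbf 1\ \text{ or }\ y\ge(-1,1)-\delta\mathbf 1\}.$$

**Lemma 2.1.** *We have $\mathbb E^PH=0$ for all $H\in\mathcal W$ and $P\in\mathcal P(\mathrm{Sh})$. Moreover, $\beta(\mathrm{Sh})\le\delta$ if and only if some $H\in\mathcal W^2$ takes all its values in $\mathcal R_\delta$.*

*Proof.* By privacy, the linear functional $f\mapsto\mathbb E^Pf(\mathrm{Sh}(m,\cdot))$ on $\mathcal U(V)$ does not depend on $m$. This gives the first claim.

A pair $H=(H^1,H^2)$ takes its values in $\mathcal R_\delta$ exactly when some $\{\pm1\}$-valued $\chi$ satisfies
$$H^1\ge\chi-\delta,\qquad H^2\ge-\chi-\delta. \tag{2}$$
Taking expectations in (2) gives $|\mathbb E^P\chi|\le\delta$.

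Conversely, $\mathcal P(\mathrm{Sh})$ is cut out of the simplex by equations $\mathbb E^PH=0$, where
$$H=1\{\mathrm{Sh}_U(m,\cdot)=v\}-1\{\mathrm{Sh}_U(m',\cdot)=v\}\in\mathcal W.$$
Linear programming duality gives $\max_P\mathbb E^P\varphi=\min_{H\in\mathcal W}\max_x(\varphi-H)(x)$. Applying this to $\varphi=\pm\chi$ yields (2). ∎

If $H\in\mathcal W$ and $H\ge-1$, then $1+H$ is an exact e-variable for $\mathcal P(\mathrm{Sh})$: it is nonnegative with mean one under every source. So extraction is a property of the joint range of two exact e-variables.

## 3. A geometric formula for the bias

For $\Omega=[r]^N$ and $h\in\mathcal U(\Omega)^M$, collect the barycenters seen by unauthorized sets:
$$\mathcal B(h)=\operatorname{Conv}\{\mathbb E[h\mid\omega_U]:\ U\in\mathcal N,\ \omega\in\Omega\}\subseteq\mathbb R^M.$$
Call $h\in\mathcal U(\Omega)^2$ a *$\delta$-witness* if
$$h(\Omega)-\mathcal B(h)\subseteq\mathcal R_\delta .$$
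Let $\delta(\Gamma)$ be the infimum of those $\delta$ for which a witness exists for some $r$. Taking $h=0$ shows that $\delta(\Gamma)\le1$. Adding a constant to a witness preserves the condition, so we may always assume $\mathbb Eh=0$.

**Theorem 3.1.** *For every access structure, $\beta(\Gamma)=\delta(\Gamma)$. More precisely, let $\varepsilon\in(0,1)$.*

*(a) There is $C=C(\Gamma,\varepsilon)$ such that every scheme with $b\ge N\log n+C$ has $\beta(\mathrm{Sh})\le\delta(\Gamma)+2\varepsilon$.*

*(b) For every $b\ge\log\max(N^2,4/\varepsilon)$, there is an explicit scheme with $\beta(\mathrm{Sh})\ge\delta(\Gamma)-2\varepsilon$. It is private under the uniform seed, its shares have $O_N(b)$ bits, and $n=O_N(b/\varepsilon)$.*

The proof rests on two propositions. The first turns a function on $\Omega$ into an element of $\mathcal W^M$, for any scheme.

**Proposition 3.2.** *Let $h\in\mathcal U([r]^N)^M$ with $\|h\|_\infty\le\Lambda$, where $\Lambda\geq 1$, and let*
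$$T=\lceil8N\Lambda^2(n+\ln(2M))/\varepsilon^2\rceil .$$
*For any scheme with $2^b\ge4\Lambda(2T)^N/\varepsilon$, there are maps $\pi_i:V_i\to[r]$ with the following property. With $\omega(m,x)=(\pi_i(\mathrm{Sh}_i(m,x)))_{i\in[N]}$, the average*
$$\bar h(x)=2^{-b}\sum_mh(\omega(m,x))$$
*lies within $\varepsilon$ of $\mathcal B(h)$ for every $x$. Also, $H(x)=h(\omega(0,x))-\bar h(x)$ belongs to $\mathcal W^M$.*

*Proof.* The last claim follows from (1). Choose all values $\pi_i(v)$ independently and uniformly, and fix $x$.

Let $w_{i,v}$ be the fraction of secrets with $\mathrm{Sh}_i(m,x)=v$, and call $(i,v)$ *heavy* if $w_{i,v}>1/T$. Each party has fewer than $T$ heavy values. Let $U(m)$ be the set of parties whose share of $m$ is heavy. If $U(m)$ is authorized, then this set and its shares determine $m$. Hence $U(m)$ is authorized for at most $(2T)^N$ secrets.

Condition on the images of the heavy values. The conditional mean of $h(\omega(m,x))$ is a value of $\mathbb E[h\mid\omega_{U(m)}]$. The conditional mean of $\bar h(x)$ is therefore within $2\Lambda(2T)^N2^{-b}\le\varepsilon/2$ of $\mathcal B(h)$.

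Changing the image of a non-heavy value changes $\bar h(x)$ by at most $2\Lambda w_{i,v}$. The squares of these bounds sum to at most $4\Lambda^2N/T$. By McDiarmid's inequality, a given coordinate deviates by more than $\varepsilon/2$ with probability at most
$$2\exp(-\varepsilon^2T/(8N\Lambda^2))\le e^{-n}/M.$$
A union bound over the $M$ coordinates and $2^n$ seeds completes the proof. ∎

The second proposition shows that, for one particular scheme, no element of $\mathcal W^2$ does better than those just constructed. It is proved in Appendix A.

**Proposition 3.3.** *Let $2^b\ge\max(N^2,4/\varepsilon)$, and take the scheme of Section 4. For every $H\in\mathcal W^2$ with $H\ge-\mathbf 1$, there are $r$ and $h\in\mathcal U([r]^N)^2$ such that, for all $\omega\in[r]^N$ and $p\in\mathcal B(h)$, some seed $x$ satisfies*
$$H(x)\le h(\omega)-p+\varepsilon\mathbf 1 .$$

*Proof of Theorem 3.1.* (a) Apply Proposition 3.2 to a $(\delta(\Gamma)+\varepsilon)$-witness. Its hypothesis holds once $b\ge N\log n+C$. The resulting $H$ takes values in $\mathcal R_{\delta(\Gamma)+2\varepsilon}$, and Lemma 2.1 applies.

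(b) Let $\delta=\beta(\mathrm{Sh})\le1$ for the scheme of Section 4. By Lemma 2.1, some $H\in\mathcal W^2$ takes values in $\mathcal R_\delta$, so $H/2\ge-\mathbf 1$. Apply Proposition 3.3 to $H/2$. Since $\mathcal R_\delta$ is upward closed, $2h$ is a $(\delta+2\varepsilon)$-witness.

For any fixed $L$ and $\varepsilon$, the schemes in (b) satisfy $b\ge L\log n$ when $b$ is large. Together with (a), this gives $\beta(\Gamma)=\delta(\Gamma)$. ∎

## 4. The piecewise construction

### 4.1. Description of the scheme

Let $q=2^b$. We identify secrets with elements of $\mathbb F_q$ and, through binary expansion, with the integers $0,\dots,q-1$. Let $\mathcal A$ be the family of minimal authorized sets. An integer $d$, depending only on $N$, is fixed at the end of Appendix A.

To each $A\in\mathcal A$ attach its own list of monomials $\alpha$, with supports $B_\alpha\subseteq A$. The list has one *basic* monomial for each nonempty subset of $A$, and $d$ extra monomials with support $A$. Party $i$ holds one variable $s_{i,\alpha}\in\mathbb F_q$ for every monomial whose support contains $i$. This defines $V$. Put
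$$\mathrm{Dec}_A(s)=\sum_{\alpha\text{ attached to }A}\ \prod_{i\in B_\alpha}s_{i,\alpha},\qquad C_m=\{s\in V:\mathrm{Dec}_A(s)=m\text{ for all }A\in\mathcal A\}.$$
The variable of the basic monomial of $A$ with support $\{i\}$ is the *$A$-mask* of party $i$.

A *rule* is a pair $(U,s)\in\mathcal N\times V$. It maps a secret $m$ to the point $\Phi_U(m,s)\in C_m$ obtained as follows: for each $A\in\mathcal A$, add $m-\mathrm{Dec}_A(s)$ to the $A$-mask of the first party in $A\setminus U$.

The map $\Phi_U(m,\cdot)$ preserves the shares of $U$, fixes $C_m$ pointwise, and has fibers of size $q^{|\mathcal A|}$. So it sends the uniform law on $V$ to the uniform law on $C_m$, and
$$\mathbb E[f\mid C_m]=\mathbb Ef\qquad\text{for all }f\in\mathcal U(V). \tag{3}$$

Let $K=\lceil16/\varepsilon\rceil+1$. A seed lists $K-1$ cut points in $\{0,\dots,q-1\}$ and $K$ rules. Each set $U$ is encoded by $N$ bits, with authorized sets read as $\emptyset$. The secret $m$ is shared by rule number $1+\#\{\text{cut points}\le m\}$. A seed can thus specify any partition of the secrets into at most $K$ intervals, and any rule on each interval.

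Recovery succeeds for every seed. Under the uniform seed the shares are uniform on $C_m$, so privacy follows from (3). The lengths are as stated in Theorem 3.1(b). For fixed $N$, sharing and recovery take time polynomial in $b$ and $1/\varepsilon$.

### 4.2. How the barycenters arise

We sketch the argument of Appendix A. In (1), the bound $H\ge-\mathbf 1$ allows only $O(1/\varepsilon)$ secrets to matter individually. Let $h$ be the sum of their functions $h_m$. Giving each of them its own interval lets their total contribution imitate $h(\omega)$.

The functions of the remaining secrets add up to $-h$. Freezing the shares of $U$ on their intervals makes them contribute about $-\mathbb E[h\mid\omega_U]$ on average. Each of these intervals can lower $H$ only slightly, so convex combinations of such averages can be rounded to actual seeds.

## 5. Sources from which little can be extracted

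### 5.1. Threshold two

**Theorem 5.1.** *For all $N\ge2$, $\beta(2,N)=1$. In particular, for the $2$-out-of-$N$ scheme of Theorem 3.1(b), every Boolean function of the seed takes a single value with probability at least $1-\varepsilon$ under some source for which the scheme is perfectly private.*

*Proof.* A centered $h\in\mathcal U(\Omega)^2$ has the form $\sum_if_i(\omega_i)$ with $\mathbb Ef_i=0$, and $\mathcal B(h)$ contains $\operatorname{Conv}f_i([r])$ for each $i$. For $\delta<1$, the set $\mathcal R_\delta$ has no point $y\le0$. It therefore suffices to find $\omega$ and $p\in\mathcal B(h)$ with $h(\omega)\le p$.

Move from $0$ in the direction $-\mathbf 1$ to the last point $y_i$ of $\operatorname{Conv}f_i([r])$. Then $y_i\le0$, and $y_i$ lies on a segment between two values of $f_i$. Write
$$y_i=a_i+\theta_i^0v_i,\qquad a_i,\ a_i+v_i\in f_i([r]),\quad\theta_i^0\in[0,1].$$

We round as in Beck and Fiala (1981). Among the $\theta\in[0,1]^N$ with $\sum_i(a_i+\theta_iv_i)\le\sum_iy_i$, choose one with the most coordinates in $\{0,1\}$. Any two vectors in $\mathbb R^2$ have a nontrivial linear combination that is $\le0$. If two coordinates of $\theta$ were fractional, we could move along this combination until one became integral. So all coordinates except possibly one, say $j$, are integral.

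Put $z=\sum_{i\ne j}(a_i+\theta_iv_i)$. Since $\sum_iy_i\le y_j$, we have $z\le(\theta_j^0-\theta_j)v_j$. If $\theta_j^0\ge\theta_j$, use
$$z+a_j\le a_j+(\theta_j^0-\theta_j)v_j .$$
Otherwise use
$$z+a_j+v_j\le a_j+(1+\theta_j^0-\theta_j)v_j .$$
In each case the left side is a value of $h$, and the right side lies in $\operatorname{Conv}f_j([r])$. Thus $\delta(\Gamma)=1$, and Theorem 3.1 applies. ∎

### 5.2. General access structures

**Theorem 5.2.** *Suppose that $\Gamma$ has $k$ maximal unauthorized sets, each of size at most $D$. Then*
$$\beta(\Gamma)\ge\max\Big\{\frac1{7\sqrt k},\ \frac{64^{-(D+1)}}{10}\Big\}.$$

Both bounds use the fact that a convex set cannot straddle the gap in $\mathcal R_\delta$. Write $\Sigma(y)=y^1+y^2$.

**Lemma 5.3.** *If $h$ is a centered $\delta$-witness with $\delta<1/2$, then every $p\in\mathcal B(h)$ satisfies $\|p\|\le4\delta$ and $\Sigma(p)\le2\delta$.*

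*Proof.* Since $0\in\mathcal B(h)$, all values of $h$ lie in $\mathcal R_\delta$, where $\Sigma\ge-2\delta$. Hence $\Sigma(p)\ge-2\delta$.

Choose $\omega_0$ with $\Sigma(h(\omega_0))\le0$. The point $y=h(\omega_0)-p$ lies in $\mathcal R_\delta$, which gives $\Sigma(p)\le2\delta$. It also has $\Sigma(y)\le2\delta$, so it lies in one of the disjoint squares $\pm(1,-1)+[-\delta,3\delta]^2$. The convex set $h(\omega_0)-\mathcal B(h)$ must lie in a single square. Thus $\mathcal B(h)$ has diameter at most $4\delta$, and it contains $0$. ∎

*Proof of Theorem 5.2.* Let $h$ be a centered $\delta$-witness. We may assume $\delta<1/2$. Each nonzero Hoeffding component of $h$ is indexed by a subset of a maximal unauthorized set. For $j=1,2$, Lemma 5.3 gives
$$\mathbb E(h^j)^2\le\sum_{U\text{ maximal}}\mathbb E\big(\mathbb E[h^j\mid\omega_U]\big)^2\le16k\delta^2 .$$
On the other hand, $\max(h^1,h^2)\ge1-\delta$ everywhere. So $(1-\delta)^2\le32k\delta^2$, which implies $\delta\ge1/(7\sqrt k)$. The second bound is proved in Appendix B. ∎

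## 6. On the existence of extractors for large thresholds

Throughout this section, let
$$g=N-t+1,\qquad k=\binom Ng,\qquad\kappa=\binom{\min(N,2t)}{t-1}.$$
Thus $k$ is the number of maximal unauthorized sets.

**Theorem 6.1.** *The following hold.*

*(a) $1/(7\sqrt N)\le\beta(N,N)\le3/\sqrt N$.*

*(b) $\beta(t,N)=k^{-1/2+o(1)}$ as $N/g\to\infty$.*

*(c) There is an absolute $c>0$ such that $\kappa^{-6}/640\le\beta(t,N)\le2\kappa^{-c}$ for all $2\le t\le N$.*

**Theorem 6.2.** *There are absolute $c,C>0$ such that the following holds with $\ell=\min(N-t+1,\lfloor ct\rfloor)$. For every $t$-out-of-$N$ scheme with $b\ge Ct(t+\log n)$, some map $\mathrm{Ext}:\{0,1\}^n\to\{0,1\}^\ell$ has output within total variation distance $2^{-\ell}$ of uniform under every $P\in\mathcal P(\mathrm{Sh})$.*

All our witnesses have one form. Let $Q$ be a power of two, let $\Omega=\mathbb F_Q^N$, and put
$$Y(\omega)=\sum_i\omega_ia_i,\qquad a_1,\dots,a_N\in\mathbb F_Q^v .$$
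We require two conditions.

- **(Z)** Every linear functional on $\mathbb F_Q^v$ vanishes on at least $g$ of the $a_i$.
- **(I)** Any $g$ of the $a_i$ are linearly independent.

Condition (Z) says that the $a_i$ generate an anticode in the sense of Farrell (1970). It makes each additive character of $Y$ depend on at most $t-1$ coordinates. Hence every function of $Y$ belongs to $\mathcal U(\Omega)$.

By (I), the law of $Y$ given an unauthorized view is a mixture of uniform laws on *flats*, meaning cosets of the span of $g$ of the $a_i$. Each flat has $Q^g$ points. So if $\sigma:\mathbb F_Q^v\to\{\pm1\}$ has average in $[-\delta,\delta]$ on every flat, then $(\sigma(Y),-\sigma(Y))$ is a $\delta$-witness.

**Lemma 6.3.** *Suppose $u=N/g\ge400$. There are vectors satisfying (Z) and (I), and a map $F:\mathbb F_Q^v\to\{0,1\}^g$, such that each nontrivial parity $(-1)^{\langle z,F\rangle}$ has average at most*
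$$\delta_*=(640\ln^2u/u)^{g/2}$$
*in absolute value on every flat.*

*Proof.* Let $Q$ be the largest power of two not exceeding $u/(32\ln u)$. Then $Q\ge2$ and $Q>u/(64\ln u)$. Let $v$ be the least integer with $Q^{v-g}>2k$. Since $k\le(eu)^g$ and $Q\le u/32$,
$$Q^v\le2kQ^{g+1}\le(2euQ^2)^g\le u^{3g}/100 .$$

Choose the $a_i$ independently and uniformly. Condition (I) fails with probability at most $kQ^{g-v}<1/2$. The number of zeros of a fixed nonzero functional is binomial with mean $\mu=N/Q\ge32g\ln u$. By the Chernoff bound, it is below $g\le\mu/2$ with probability at most $e^{-\mu/8}\le u^{-4g}$. So (Z) fails with probability less than $1/2$, and suitable vectors exist.

Now choose $F$ uniformly. A given parity has absolute average above $\delta$ on a given flat with probability at most $2\exp(-\delta^2Q^g/2)$. Since $2\cdot2^gkQ^v<u^{5g}$, a union bound allows
$$\delta^2=\frac{10g\ln u}{Q^g}\le(10\ln u)^g\Big(\frac{64\ln u}u\Big)^g=\delta_*^2 .\qquad∎$$

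Fix an absolute $u_0\ge400$ such that $640\ln^2u/u\le(eu)^{-1/2}$ for $u\ge u_0$. Then
$$\delta_*\le\min(k^{-1/4},4^{-g})\qquad\text{whenever }N/g\ge u_0. \tag{4}$$

*Proof of Theorem 6.1.* All lower bounds follow from Theorem 5.2. For (c), use its first bound when $N\le2t$. When $N>2t$, use its second bound together with $\kappa\ge2^{t-1}$. We turn to the upper bounds.

(a) We may assume $N\ge3$. Let $Q$ be the largest power of two below $N$, so $Q\ge N/2$. Choose nonzero $a_i\in\mathbb F_Q^2$ covering all $Q+1$ directions. Then (Z) and (I) hold with $g=1$, and the flats are lines.

Take $\sigma(x,y)=(-1)^{\operatorname{Tr}(y+x^3)}$, where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. It sums to zero on vertical lines. On a line of slope $a$, its squared sum equals
$$\sum_z(-1)^{\operatorname{Tr}(z^3+az)}\sum_x(-1)^{\operatorname{Tr}(x^2(z+z^4))}\le Q\cdot\#\{z:z^4=z\}\le4Q .$$
Hence $\beta(N,N)\le2/\sqrt Q\le3/\sqrt N$.

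(b) This follows from Lemma 6.3 and $u^g\le k\le(eu)^g$.

(c) Discarding parties can only enlarge $\mathcal P(\mathrm{Sh})$, so $\beta(t,N)$ is nonincreasing in $N$. We may therefore assume $N\le2t$, so that $\kappa=k\le4^t$. Take $c=1/(2u_0)$.

If $t<u_0$, then $2\kappa^{-c}\ge1$ and there is nothing to prove. If $g\le t/u_0$, apply (4). Otherwise put $g'=\lfloor t/u_0\rfloor\ge ct$ and keep $t+g'-1$ parties. Then (4) gives $\beta(t,N)\le4^{-g'}\le\kappa^{-c}$. ∎

*Proof of Theorem 6.2.* Take $c=1/u_0$ and assume $\ell\ge1$. Keep $t+\ell-1\le2t$ parties, so that Lemma 6.3 and (4) apply with $g=\ell$.

Let $h$ list the $2^\ell-1$ nontrivial parities of $F(Y)$. Apply Proposition 3.2 with $\Lambda=1$ and $\varepsilon=4^{-\ell}$. Here $\log T=O(t+\log n)$, so its hypothesis holds for a suitable $C$.

Set $\mathrm{Ext}(x)=F(Y(\omega(0,x)))$. Its parities are the coordinates of $H+\bar h$. By Lemma 2.1, each has mean at most $2\cdot4^{-\ell}$ in absolute value. By Cauchy–Schwarz and Parseval's identity, the distance from uniform is at most $\frac12\,2^{\ell/2}\cdot2\cdot4^{-\ell}\le2^{-\ell}$. ∎

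*Remark 6.4.* Suppose that unauthorized views of different secrets are only within total variation distance $\gamma$. This enlarges the class of sources, so all lower bounds persist. In Proposition 3.2, the Hoeffding decomposition gives $\|\mathbb E^PH\|\le2\cdot4^N\Lambda\gamma$. Hence Theorem 6.2 holds for such sources with error $2^{-\ell}+2^{5t}\gamma$.

## 7. Summary

The bias that secret sharing forces on an extracted bit is determined by the barycenters visible to unauthorized sets. For thresholds it ranges from $1$ at $t=2$ to $2^{-\Theta(N)}$ at the majority threshold.

Several points remain open. We have not determined the constant in the exponent when $N-t$ is comparable to $N$, or the exact value of $\beta(3,3)$. Our extractors use random hash functions, and their output length is governed by $t$ and $N$ rather than by $b$. Finally, the schemes of Section 4 are efficient only for fixed $N$.

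## Appendix A. Proof of results from Sections 3 and 4

For $s,s'\in V$, let $s^B$ take the shares of the parties in $B$ from $s'$ and the others from $s$. Every unauthorized set misses a party of each $A\in\mathcal A$. Consequently,
$$\sum_{B\subseteq A}(-1)^{|B|}f(s^B)=0\qquad\text{for all }f\in\mathcal U(V). \tag{5}$$

The first lemma is the discrepancy bound of Babai, Nisan and Szegedy (1992), adapted to our decoder.

**Lemma A.1.** *Let $q\ge N^2$ and $\lambda=q^{|\mathcal A|-d/2^{N+1}}$. If $f$ is a product of view functions with values in $[-1,1]$, then $|\mathbb E[f\mid C_m]-\mathbb Ef|\le\lambda$.*

*Proof.* Expanding the indicator of $C_m$ in additive characters gives
$$\mathbb E[f\mid C_m]-\mathbb Ef=\sum_{(\psi_A)\text{ not all trivial}}\mathbb E\Big[f\prod_A\psi_A(\mathrm{Dec}_A-m)\Big].$$
In a given term, choose $A$ with $\psi_A$ nontrivial, put $a=|A|$, and fix all variables not attached to $A$. Each factor of $f$ now omits some party of $A$. Applying Cauchy–Schwarz once for each party removes these factors:
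$$|\mathbb E[f\psi_A(\mathrm{Dec}_A)]|^{2^a}\le\mathbb E_{s,s'}\,\psi_A\Big(\sum_{B\subseteq A}\mathrm{Dec}_A(s^B)\Big)=\big(\mathbb E\,\psi_A(z_1\cdots z_a)\big)^{d+1}.$$
Here the $z_i$ are independent and uniform. The equality holds because monomials with support smaller than $A$ cancel in characteristic two. Finally,
$$\mathbb E\,\psi_A(z_1\cdots z_a)=\mathbb P(z_1\cdots z_{a-1}=0)\le N/q\le q^{-1/2}.$$
Summing over fewer than $q^{|\mathcal A|}$ terms gives the claim. ∎

**Lemma A.2.** *Given $s\in V$, $m\in\mathbb F_q$ and $A\in\mathcal A$, there is $s'$, differing from $s$ only in variables attached to $A$, such that $\mathrm{Dec}_A(s^B)=m$ for every nonempty $B\subseteq A$.*

*Proof.* With $s'=s+z$, we have $\mathrm{Dec}_A(s^B)=\mathrm{Dec}_A(s)+\sum_{\emptyset\ne B'\subseteq B}G_{B'}$, where
$$G_{B'}=\sum_{\alpha:\,B_\alpha\supseteq B'}\ \prod_{i\in B'}z_{i,\alpha}\prod_{i\in B_\alpha\setminus B'}s_{i,\alpha}$$
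and $\alpha$ ranges over the monomials attached to $A$.

Set $z=0$ on the extra monomials, and treat the basic ones in order of decreasing support size. The basic monomial with support $B'$ can contribute any field element to $G_{B'}$, and all other terms of $G_{B'}$ are already fixed. So we can make every $G_{B'}$ equal to $m+\mathrm{Dec}_A(s)$. Since $2^{|B|}-1$ is odd, the claim follows. ∎

*Proof of Proposition 3.3.* In this proof, $q^{O(1)}$ denotes a power whose exponent depends only on $N$, and not on $d$. Let $\xi$ be uniform on $V$.

Write $H$ as in (1), with $h_m\in\mathcal U(V)^2$. The means of the $h_m$ sum to zero, so subtracting them leaves $H$ unchanged. We may thus assume $\mathbb Eh_m=0$.

**Step 1: partitioning the secrets.** For an interval $J$ of secrets, let
$$Z_J=\Big\{\sum_{m\in J}h_m(\Phi_U(m,s)):(U,s)\in\mathcal N\times V\Big\},\qquad w_j(J)=-\min_{y\in Z_J}y^j\quad(j=1,2).$$
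By (3), $0\in\operatorname{Conv}Z_J$, so $w_j(J)\ge0$. For a partition into at most $K$ intervals, every point of $\sum_JZ_J$ is a value of $H$. Hence
$$\sum_Jw_j(J)\le1,\qquad j=1,2. \tag{6}$$
Since $Z_{\{m\}}=h_m(C_m)$ and $K\ge3$, this gives $h_m\ge-\mathbf 1$ on $C_m$.

Call $J$ *light* if $w_1(J)+w_2(J)\le\varepsilon/4$. Starting from the left, repeatedly remove the shortest initial interval that is not light, as long as one exists. There are at most $8/\varepsilon$ removals. Otherwise the first $\lfloor8/\varepsilon\rfloor+1$ removed intervals and the remainder would violate (6).

Split the last point off each removed interval. This gives a partition into at most $K$ pieces, consisting of singletons $\{m\}$, $m\in I$, and light intervals. Put
$$h^*=\sum_{m\in I}h_m=-\sum_{m\notin I}h_m .$$

**Step 2: a uniform bound.** Fix $s\in C_m$, and let $O$ be the set of points obtained from $s$ by changing masks. Then $|O|=q^{O(1)}$. The maps $\Phi_U(m',\cdot)$ preserve $O$, so the argument for (3) shows that $h_{m'}$ has the same average on $O\cap C_{m'}$ as on $O$.

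These averages sum to zero over $m'$, and each is at least $-\mathbf 1$. The nonnegative function $h_m+\mathbf 1$ therefore has average at most $q\mathbf 1$ on $O\cap C_m$. It follows that $\|h_m\|\le q|O|$ on $C_m$.

Now let $s$ be arbitrary with $\mathrm{Dec}_A(s)\ne m$. By Lemma A.2 and (5), $h_m(s)$ is a signed sum of fewer than $2^N$ values at points where $\mathrm{Dec}_A=m$ and the other decoders are unchanged. Treating each $A$ in turn gives $\|h_m\|_\infty\le q^{O(1)}$ on all of $V$. The same bound holds for $h^*$ and for all Hoeffding components.

**Step 3: good points.** Let $\eta=q^{-3}$. Call $s\in V$ *good* if, for all $m$ and all $U\in\mathcal N$:

(i) some $s'\in C_m$ satisfies $\|h_m(s')-h_m(s)\|\le\eta$;

(ii) $\big\|\mathbb E[h_m(\Phi_U(m,\xi))-h_m(\xi)\mid\xi_U=s_U]\big\|\le\eta$.

We claim that the points that are not good have measure at most $q^{O(1)}\lambda$.

For (i), fix $m$ and sort the points of $V$ into cells by rounding each coordinate of each Hoeffding component of $h_m$ down to a multiple of $2^{-N}\eta$. There are $q^{O(1)}$ cells, and $h_m$ varies by at most $\eta$ on each. The indicator of a cell is a product of view functions. By Lemma A.1, a cell that misses $C_m$ has measure at most $\lambda$.

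For (ii), fix a coordinate $j$, and let $\phi(s_U)$ be the sign of that coordinate of the conditional expectation. The $L^1$ norm of this coordinate equals $\mathbb E[\phi h_m^j\mid C_m]-\mathbb E[\phi h_m^j]$. Applying Lemma A.1 to each Hoeffding component of $h_m^j$ bounds it by $q^{O(1)}\lambda$. Markov's inequality and a union bound over $m$, $U$ and $j$ prove the claim.

**Step 4: choosing the seed.** Let $s$ be good. Let $p$ be a convex combination of points $\mathbb E[h^*(\xi)\mid\xi_U=s'_U]$, with $s'$ good and $U\in\mathcal N$. We show that some seed satisfies
$$H(x)\le h^*(s)-p+(\varepsilon/2+q\eta)\mathbf 1. \tag{7}$$

By (i), we can choose rules on the singletons whose total contribution is within $|I|\eta$ of $h^*(s)$.

For a light interval $J$, averaging the rules $(U,\xi)$ given $\xi_U=s'_U$ produces a point of $\operatorname{Conv}Z_J$. By (ii) and convexity, the set $\sum_{J\text{ light}}\operatorname{Conv}Z_J$ contains a point within $(q-|I|)\eta$ of $-p$. By the Shapley–Folkman lemma, this point equals $\sum_Jy_J$, with $y_J\in Z_J$ for all but at most two intervals.

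For an exceptional $J$, choose $z\in Z_J$ with $z^1+z^2\le0$, which is possible since $0\in\operatorname{Conv}Z_J$. Then
$$z^1\le-z^2\le w_2(J)\le y_J^1+w_1(J)+w_2(J)\le y_J^1+\varepsilon/4,$$
and likewise for the second coordinate. Replacing the exceptional $y_J$ by these points proves (7).

**Step 5: passing to a grid.** Draw $r$ independent uniform points from each $V_i$. They define a coordinatewise map $\iota:[r]^N\to V$. Put $h=h^*\circ\iota\in\mathcal U([r]^N)^2$.

Fix $U$ and $\omega_U$, and condition on the samples of the parties in $U$. The grid average $\mathbb E[h\mid\omega_U]$ then has mean $\mathbb E[h^*(\xi)\mid\xi_U=\iota(\omega)_U]$. Each remaining sample changes it by at most $2\|h^*\|_\infty/r$. By McDiarmid's inequality, all these averages are within $\eta$ of their means, except with probability at most
$$2^{N+2}r^N\exp\big(-\eta^2r/(2N\|h^*\|_\infty^2)\big).$$
This is below $1/2$ for a suitable $r=q^{O(1)}$.

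Each $\iota(\omega)$ is uniform on $V$. By Step 3, all grid points are good except with probability $r^Nq^{O(1)}\lambda=q^{O(1)}\lambda$. None of the exponents so far depends on $d$. We now fix $d=d(N)$ so large that this probability is also below $1/2$.

Some grid has both properties. For this grid, (7) gives the proposition with error $\varepsilon/2+(q+1)\eta\le\varepsilon$. ∎

## Appendix B. Proof of results from Section 5

Write $\mathsf L_S=\prod_{i\in S}(1-\mathbb E_i)$. A function has *degree* at most $D$ if $f_U=0$ whenever $|U|>D$. We need a form of the global hypercontractive inequality of Keevash, Lifshitz, Long and Minzer (2024); see also Keller, Lifshitz and Marcus (2023). We include a proof to fix the constant.

**Lemma B.1.** *Let $f$ have degree at most $D$ on a finite product space. Suppose that $\|\mathsf L_Sf(\omega_S,\cdot)\|_2\le\tau$ for all $S$, including $\emptyset$, and all $\omega_S$. Then $\mathbb Ef^4\le32^D\tau^2\,\mathbb Ef^2$.*

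*Proof.* Let $a$ be a vector and $Z$ a centered random vector in a Hilbert space. Expanding the square of $\|a+Z/2\|^2$ and using $2\|a\|\|Z\|^3\le\|a\|^2\|Z\|^2+\|Z\|^4$ gives
$$\mathbb E\|a+Z/2\|^4\le\|a\|^4+\tfrac74\|a\|^2\mathbb E\|Z\|^2+\tfrac5{16}\mathbb E\|Z\|^4\le(\|a\|^2+\mathbb E\|Z\|^2)^2+\mathbb E\|Z\|^4. \tag{8}$$

We claim that every function $G$ satisfies
$$\mathbb E\Big(\sum_U2^{-|U|}G_U\Big)^4\le\sum_S\mathbb E_{\omega_S}\|\mathsf L_SG(\omega_S,\cdot)\|_2^4 .$$
We induct on the number of coordinates. Fix the last coordinate $i$, and apply the induction hypothesis to $\mathbb E_iG+\frac12\mathsf L_{\{i\}}G$. Then average over $\omega_i$, using (8) in the term indexed by $S$. The two resulting terms are those of $S$ and $S\cup\{i\}$, which proves the claim.

Take $G=\sum_U2^{|U|}f_U$. By orthogonality, $\|\mathsf L_SG(\omega_S,\cdot)\|_2\le2^D\|\mathsf L_Sf(\omega_S,\cdot)\|_2$. Hence
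$$\mathbb Ef^4\le16^D\tau^2\sum_S\mathbb E(\mathsf L_Sf)^2=16^D\tau^2\sum_U2^{|U|}\mathbb Ef_U^2\le32^D\tau^2\,\mathbb Ef^2.\qquad∎$$

*Proof of the second bound in Theorem 5.2.* Put $\theta=32^{-(D+1)/2}$. Suppose that $h$ is a centered $\delta$-witness with $\delta<64^{-(D+1)}/10$, that is, with $2^D\delta<\theta^2/20$.

Since $h$ takes values in $\mathcal R_\delta$, some $\chi:\Omega\to\{\pm1\}$ satisfies $h^1\ge\chi-\delta$ and $h^2\ge-\chi-\delta$. Then $|h^1-\chi|\le\Sigma(h)+3\delta$. By Lemma 5.3, for all $U\in\mathcal N$ and all $\omega_U$,
$$|\mathbb E[h^1\mid\omega_U]|\le4\delta,\qquad\mathbb E\big[|h^1-\chi|\ \big|\ \omega_U\big]\le5\delta. \tag{9}$$
In particular, $\|h^1\|_2\ge1-5\delta\ge\theta$.

For $a,a'\in[r]^U$, let $\Delta_{U,a,a'}$ be the composition, over $i\in U$, of the differences $f\mapsto f|_{\omega_i=a_i}-f|_{\omega_i=a_i'}$. Choose $U$ maximal under inclusion such that $\varphi=\Delta_{U,a,a'}h^1$ has $\|\varphi\|_2\ge\theta$ for some $a,a'$. Differences over an authorized set annihilate $\mathcal U(\Omega)$, so $U\in\mathcal N$ and $|U|\le D$.

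The same difference of $\chi$ is integer valued. So (9) gives
$$|\mathbb E\varphi|\le2^D\cdot4\delta\le\theta/2,\qquad\mathbb E\operatorname{dist}(\varphi,\mathbb Z)\le2^D\cdot5\delta<\theta^2/4. \tag{10}$$
By maximality, every further difference of $\varphi$ has $L^2$ norm below $\theta$. For nonempty $S$, the function $\mathsf L_S\varphi(\omega_S,\cdot)$ is an average of such differences, so it also has norm at most $\theta$.

Let $\omega,\omega'$ be independent uniform points in the coordinates outside $U$, and put
$$\psi_j=\varphi(\omega)-\varphi(\omega'_{\le j},\omega_{>j}).$$
We have $\psi_0=0$ and $\|\psi_j-\psi_{j-1}\|_2\le\theta$. The last $\psi_j$ has squared norm $2\operatorname{Var}\varphi\ge3\theta^2/2$. Hence some $\psi=\psi_j$ satisfies $\theta\le\|\psi\|_2\le2\theta$.

As a function of the independent pairs $(\omega_i,\omega_i')$, $\psi$ has degree at most $D$ and satisfies the hypothesis of Lemma B.1 with $\tau=2\theta$. Therefore $\mathbb E\psi^4\le\mathbb E\psi^2/8$.

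Every real $y$ satisfies $y^2\le\operatorname{dist}(y,\mathbb Z)+4y^4$. By (10), $\mathbb E\operatorname{dist}(\psi,\mathbb Z)<\theta^2/2$, and so
$$\mathbb E\psi^2<\theta^2/2+\mathbb E\psi^2/2 .$$
This contradicts $\|\psi\|_2\ge\theta$. Thus $\delta(\Gamma)\ge64^{-(D+1)}/10$, and Theorem 3.1 completes the proof. ∎
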